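\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Hopf lemma for vector bundle sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of A.~Pulemotov's boundary point lemma
for sections of a vector bundle. The argument takes place at a single
point of space-time. It uses an orthonormal basis whose vectors all
point into the manifold and add up to a multiple of the normal. With
this basis, the one-variable derivative tests are enough to produce
the strict boundary inequality.
\end{abstract}

\section{Introduction}

This note deals with the way a solution of a reaction-diffusion
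equation in a vector bundle can leave a convex set. We begin with the
history of the question and with the proofs that are available.

Invariant convex sets for parabolic systems were studied by
Weinberger~\cite{W75}. Hamilton~\cite{H86} proved the corresponding
maximum principle for vector bundles over closed manifolds, and Chow
and Lu~\cite{CL04} extended it to sets that depend on time. On
manifolds with boundary, Shen~\cite{Sh96} obtained a Hopf lemma for
2-tensors. The result for general bundles is Theorem~2.1 of
Pulemotov's paper~\cite{P06}. It says that, if the solution leaves the
set, then at some moment its distance from the set is largest at a
boundary point where its outward normal derivative points strictly
away from the set. This is the theorem we reprove.

The proof in~\cite{P06} follows the largest distance as a function of
time. It truncates the convex set and the reaction term, writes the
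distance as a supremum over a compact family of supporting vectors,
differentiates this supremum by a lemma from~\cite{H86,CL04}, and
applies a Gronwall lemma for Dini derivatives. At the boundary, the
normal and tangential directions are treated separately. Since
tangential geodesics need not exist, both the first and the second
derivatives are estimated by approximation. Huang~\cite{Hu08} later
proved a related invariance theorem for time-dependent sets. His
argument takes the Dini derivative estimates from~\cite{CL04}, extends
a supporting functional to a neighborhood, and calls on the scalar
Hopf lemma for the boundary inequality. A recent textbook treatment of
Hamilton's principle, based on the spatial maximum of the squared
distance, can be found in~\cite{VSD26}.

It is known that Dini derivatives can be avoided by maximizing an
exponentially weighted distance over space-time and comparing the
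solution with the nearest point of the convex set. Brendle argues in
this way for the Ricci flow on closed manifolds in Chapter~5
of~\cite{B10}. Dibble~\cite{D14}, building on Hamilton~\cite{H75} and
Evans~\cite{E10}, uses the same idea for the harmonic map heat flow
with boundary values in a convex set. The first half of our proof
borrows this device. Testing the solution along geodesics by parallel
translation is also standard, and it is done along inward geodesics
in~\cite{P06}.

What we add is a choice of basis that makes a separate analysis of the
boundary unnecessary. Instead of taking the normal as one of the basis
vectors, we tilt the basis so that the inward normal lies along its
diagonal. Every basis vector then starts a geodesic in the manifold.
At the maximum point, the derivatives along these geodesics are
non-positive, and the equation prevents them from all being zero.
Hence their sum is negative, which is the assertion of the theorem.
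The same inequality excludes interior points. No truncation,
differentiation of a supremum, approximation of directions, or barrier
is needed, and no maximum principle or scalar Hopf lemma is quoted.

Section~\ref{sec bundles} contains the theorem and its proof, followed
by the refinements and corollaries given in~\cite{P06}.
Section~\ref{sec systems} shows that the same proof covers parabolic
systems in domains with $C^1$ boundary.

\section{The boundary point lemma for sections}\label{sec bundles}

We use the notation of~\cite{P06}. Let $M$ be a smooth, compact,
connected Riemannian manifold of dimension $n\ge1$. Its boundary
$\partial M$ may be empty, and $\nu$ is the outward unit normal. Let
$\pi\colon V\to M$ be a real vector bundle with fibers $V_x$, a fiber
metric $\langle\cdot,\cdot\rangle$, and a compatible connection
$\nabla$. The second covariant derivative $\nabla^2$ is formed with
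the help of the Levi-Civita connection, and $\Delta$ is its trace.

Fix $T>0$ and an arbitrary time-dependent vector field $\zeta$ on $M$.
For $t\in[0,T]$, let $\phi(t,\cdot)$ map each fiber of $V$ into
itself. Assume that for each compact $U\subset V$ there is a constant
$C_\phi(U)>0$ with
\begin{align}\label{lip}
\|\phi(t,v_1)-\phi(t,v_2)\|\le C_\phi(U)\|v_1-v_2\|
\end{align}
whenever $t\in(0,T)$ and $v_1,v_2\in U$ lie in the same fiber. We
consider a classical solution of
\begin{align}\label{pde}
\frac{\partial f}{\partial t}=\Delta f+\nabla_\zeta f+\phi(t,f)
\qquad\text{on }(0,T)\times M.
\end{align}
Thus the section $f(t,x)$ is continuous on $[0,T]\times M$ and, for
$0<t<T$, it is differentiable in $t$ and of class $C^2$ in $x$. As
in~\cite{P06}, the regularity and the equation hold up to and
including $\partial M$.

Let $W\subset V$ be a nonempty set, invariant under parallel
translation, whose fibers $W_x=W\cap V_x$ are closed and convex. A
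\emph{supporting vector} at $\omega\in\partial W_x$ is a unit vector
$\mu\in V_x$ such that $\langle\mu,\sigma-\omega\rangle\le0$ for all
$\sigma\in W_x$. For $v\in V_x$, let $\omega(v)$ be the point of $W_x$
nearest to $v$, and put
\begin{align*}
\lambda(v)=v-\omega(v),\qquad \dist_Wv=\|\lambda(v)\|.
\end{align*}
A point $(t,x)$ is a \emph{maximal distance pair} if the function
$\dist_Wf(t,\cdot)$ has a positive global maximum at $x$.

\begin{theorem}[Pulemotov~\cite{P06}]\label{main}
Assume the following:
\begin{enumerate}
\item $f(0,x)\in W$ for every $x\in M$.
\item $\langle\mu,\phi(t,\omega)\rangle\le0$ whenever $t\in(0,T)$,
$x\in M$, and $\mu$ is a supporting vector at $\omega\in\partial W_x$.
\end{enumerate}
If $f$ takes a value outside $W$ somewhere on $(0,T]\times M$, then
\begin{align}\label{hopf}
\bigl\langle\lambda(f(t_0,x_0)),\nabla_{\nu(x_0)}f(t_0,x_0)\bigr\rangle>0
\end{align}
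for some maximal distance pair $(t_0,x_0)\in(0,T)\times\partial M$.
\end{theorem}

The only preparation is to recall some standard properties of the
distance.

\begin{lemma}\label{distance}
The function $\dist_W$ is invariant under parallel translation and
continuous on $V$. If $v\in V_x\setminus W$, then
$\lambda(v)/\|\lambda(v)\|$ is a supporting vector at
$\omega(v)\in\partial W_x$, and
\begin{align}\label{support}
\langle\lambda(v),z-\omega(v)\rangle\le\|\lambda(v)\|\dist_Wz
\qquad\text{for all }z\in V_x.
\end{align}
\end{lemma}

\begin{proof}
Parallel translation is an isometry preserving $W$, so it preserves
$\dist_W$. Translation along the radii of a coordinate ball or
half-ball therefore gives a local trivialization in which $\dist_W$
does not depend on the base point. This proves continuity.

The point of $W_x$ nearest to $v\notin W_x$ clearly lies in
$\partial W_x$. For $\sigma\in W_x$, convexity shows that
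$\|\lambda(v)-u(\sigma-\omega(v))\|^2$, $u\in[0,1]$, is smallest at
$u=0$. Differentiating, we get
$\langle\lambda(v),\sigma-\omega(v)\rangle\le0$. To
obtain~\eqref{support}, take $\sigma=\omega(z)$ and add the inequality
$\langle\lambda(v),z-\omega(z)\rangle\le\|\lambda(v)\|\dist_Wz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=\max\|f\|$. Assumption~1 gives
$\dist_Wf(t,x)\le\|f(t,x)-f(0,x)\|\le2R$, so $f$ and $\omega(f)$ take
values in the compact set $U=\{v\in V:\|v\|\le3R\}$. Fix
$C>C_\phi(U)$.

By continuity, $f$ takes a value outside $W$ at some time $\tau<T$.
Let $(t_0,x_0)$ be a maximum point of
\begin{align*}
e^{-Ct}\dist_Wf(t,x)\qquad\text{on }[0,\tau]\times M.
\end{align*}
The maximum is positive. Hence $0<t_0<T$, and $(t_0,x_0)$ is a maximal
distance pair. Write $v=f(t_0,x_0)$, $\omega=\omega(v)$, and
$\lambda=\lambda(v)\ne0$. From now on, all derivatives of $f$ are
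evaluated at $(t_0,x_0)$.

By~\eqref{support} and maximality,
$\langle\lambda,f(t,x_0)-\omega\rangle\le e^{C(t-t_0)}\|\lambda\|^2$
for $0\le t\le t_0$, with equality at $t_0$. Comparing the left
derivatives at $t_0$, we find
$\langle\lambda,\partial f/\partial t\rangle\ge C\|\lambda\|^2$. On
the other hand, assumption~2 and~\eqref{lip} give
\begin{align*}
\langle\lambda,\phi(t_0,v)\rangle
\le\langle\lambda,\phi(t_0,v)-\phi(t_0,\omega)\rangle
\le C_\phi(U)\|\lambda\|^2.
\end{align*}
Equation~\eqref{pde} therefore implies
\begin{align}\label{positive}
\langle\lambda,\Delta f\rangle+\langle\lambda,\nabla_\zeta f\rangle>0.
\end{align}

Let $e_1,\ldots,e_n$ be any orthonormal basis of $T_{x_0}M$, with all
$e_k$ pointing strictly inward if $x_0\in\partial M$. Each $e_k$ is
then the initial velocity of a geodesic
$\gamma_k\colon[0,\epsilon)\to M$. Let $F_k(u)\in V_{x_0}$ be the
parallel translate of $f(t_0,\gamma_k(u))$ back along $\gamma_k$, and
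put $g_k(u)=\langle\lambda,F_k(u)-\omega\rangle$. By
Lemma~\ref{distance} and maximality,
\begin{align*}
g_k(u)\le\|\lambda\|\dist_Wf(t_0,\gamma_k(u))\le\|\lambda\|^2=g_k(0),
\end{align*}
so $g_k'(0)\le0$. Parallel translation turns covariant derivatives
into ordinary ones, and $\gamma_k$ is a geodesic. Thus
\begin{align*}
g_k'(0)=\langle\lambda,\nabla_{e_k}f\rangle,\qquad
g_k''(0)=\langle\lambda,\nabla^2_{e_k,e_k}f\rangle.
\end{align*}
If all the $g_k'(0)$ were zero, we would have
$\langle\lambda,\nabla_\zeta f\rangle=0$ by linearity and
$\langle\lambda,\Delta f\rangle=\sum_kg_k''(0)\le0$ by Taylor's
formula, contrary to~\eqref{positive}. Consequently
$\sum_kg_k'(0)<0$, that is,
\begin{align}\label{diagonal}
\langle\lambda,\nabla_{e_1+\cdots+e_n}f\rangle<0.
\end{align}

At an interior point, \eqref{diagonal} would hold for both bases
$(e_k)$ and $(-e_k)$, which is impossible. So $x_0\in\partial M$. The
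sum of the vectors of an orthonormal basis has length $\sqrt n$, and
we can apply an orthogonal transformation to obtain a basis with
\begin{align*}
e_1+\cdots+e_n=-\sqrt n\,\nu(x_0).
\end{align*}
The scalar product of each $e_k$ with $\nu(x_0)$ is then $-1/\sqrt n$,
so all $e_k$ point strictly inward. For this basis,
\eqref{diagonal} is exactly~\eqref{hopf}.
\end{proof}

The first two remarks below recover the refinements noted
in~\cite{P06}.

\begin{remark}
Assumption~2 was used once, at $(t_0,x_0)$. It is therefore enough to
require $\langle\lambda(f),\phi(t,\omega(f))\rangle\le0$ at the
maximal distance pairs in $(0,T)\times M$.
\end{remark}

\begin{remark}
The Riemannian metric and the connection may depend on time, as long
as each connection is compatible with the fixed fiber metric and its
parallel translation preserves $W$. In the proof, one takes the basis,
the geodesics, the parallel translation, and the normal at time $t_0$.
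\end{remark}

\begin{remark}
Continuity of $f$ means joint continuity in $(t,x)$. The proof
in~\cite{P06} relies on this as well, and continuity in each variable
separately would not suffice. Indeed, the spatial derivative of the
heat kernel on a circle tends to zero pointwise as $t\to0$, yet it
does not stay in $W=\{0\}$.
\end{remark}

The theorem immediately gives a criterion for invariance.

\begin{corollary}
Under assumptions~1 and~2 of Theorem~\ref{main}, suppose that
$\langle\lambda(f),\nabla_\nu f\rangle\le0$ at all points of
$(0,T)\times\partial M$ where $f\notin W$. Then $f$ takes values in
$W$ on all of $[0,T]\times M$.
\end{corollary}

The hypothesis holds if $f\in W$ on $(0,T)\times\partial M$, if
$\nabla_\nu f=0$ there, or if $\nabla_\nu f$ is orthogonal to
$\lambda(f)$ there. These cases give the three corollaries
in~\cite{P06}. When $\partial M$ is empty, the hypothesis is vacuous
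and we recover Hamilton's maximum principle.

\section{Parabolic systems in Euclidean domains}\label{sec systems}

The version for systems, Theorem~3.1 of~\cite{P06}, allows a less
regular boundary. Let $M$ be the closure of a bounded domain in
$\mathbb R^n$ with $C^1$ boundary, and let $W\subset\mathbb R^m$ be
nonempty, closed, and convex. We apply the notation of
Section~\ref{sec bundles} to the trivial bundle $M\times\mathbb R^m$
and its subset $M\times W$. Equation~\eqref{pde} becomes
\begin{align}\label{system}
\frac{\partial f}{\partial t}
=\sum_{j=1}^n\frac{\partial^2f}{\partial x_j^2}
+\sum_{j=1}^n\zeta_j(t,x)\frac{\partial f}{\partial x_j}+\phi(t,x,f)
\qquad\text{on }(0,T)\times M.
\end{align}
Here $f$ has the same regularity as before, and $\phi(t,x,\cdot)$ is
Lipschitz on compact subsets of $\mathbb R^m$, uniformly in $(t,x)$.

\begin{theorem}[Pulemotov~\cite{P06}]
Let $f$ solve~\eqref{system} with $f(0,x)\in W$ for all $x\in M$.
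Assume that $\langle\mu,\phi(t,x,\omega)\rangle\le0$ whenever
$(t,x)\in(0,T)\times M$ and $\mu$ is a supporting vector at
$\omega\in\partial W$. If $f$ takes a value outside $W$, then
\begin{align*}
\Bigl\langle\lambda(f(t_0,x_0)),
\frac{\partial f}{\partial\nu}(t_0,x_0)\Bigr\rangle>0
\end{align*}
for some maximal distance pair $(t_0,x_0)\in(0,T)\times\partial M$.
\end{theorem}

\begin{proof}
The function $\dist_W$ is now independent of the base point, and
parallel translation is the identity. The proof of Theorem~\ref{main}
applies with $\gamma_k(u)=x_0+ue_k$, provided these segments lie in
$M$ for small $u\ge0$. Near $x_0\in\partial M$, write $M=\{\rho\le0\}$
with a $C^1$ function $\rho$ whose gradient at $x_0$ is $\nu(x_0)$. If
$e_k$ points strictly inward, then
$\rho(x_0+ue_k)=u\,e_k\cdot\nu(x_0)+o(u)<0$ for small $u>0$, as
required.
\end{proof}

The classical scalar Hopf lemma can fail in $C^1$ domains;
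see~\cite{AN16}. There is no conflict with the result above, because
here the solution is $C^2$ up to the boundary and the strict
inequality~\eqref{positive} holds at the boundary point itself.

\begin{thebibliography}{99}

\bibitem{AN16}
D.~E.~Apushkinskaya and A.~I.~Nazarov, A counterexample to the
Hopf--Oleinik lemma (elliptic case), \emph{Anal. PDE} \textbf{9}
(2016), 439--458.

\bibitem{B10}
S.~Brendle, \emph{Ricci Flow and the Sphere Theorem}, Graduate Studies
in Mathematics 111, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{CL04}
B.~Chow and P.~Lu, The maximum principle for systems of parabolic
equations subject to an avoidance set, \emph{Pacific J. Math.}
\textbf{214} (2004), 201--222.

\bibitem{D14}
J.~Dibble, Heat flow within convex sets, arXiv:1412.0347.

\bibitem{E10}
L.~Christopher Evans, A strong maximum principle for parabolic systems
in a convex set with arbitrary boundary, \emph{Proc. Amer. Math. Soc.}
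\textbf{138} (2010); arXiv:0911.4526.

\bibitem{H75}
R.~S.~Hamilton, \emph{Harmonic Maps of Manifolds with Boundary},
Lecture Notes in Mathematics 471, Springer, Berlin, 1975.

\bibitem{H86}
R.~S.~Hamilton, Four-manifolds with positive curvature operator,
\emph{J. Differential Geom.} \textbf{24} (1986), 153--179.

\bibitem{Hu08}
H.~Huang, The advanced maximum principle for parabolic systems on
manifolds with boundary, arXiv:0802.1295.

\bibitem{P06}
A.~Pulemotov, The Hopf boundary point lemma for vector bundle
sections, arXiv:math/0608037.

\bibitem{Sh96}
Y.~Shen, On Ricci deformation of a Riemannian metric on manifold with
boundary, \emph{Pacific J. Math.} \textbf{173} (1996), 203--221.

\bibitem{VSD26}
C.~D.~Vel\'azquez-Mendoza, M.~A.~Sandoval-Romero, and R.~Diaz Carlos,
\emph{Global Analysis: An Introduction to Nonlinear Analysis and Its
Variational Methods on Riemannian Manifolds}, arXiv:2609.14580.

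\bibitem{W75}
H.~F.~Weinberger, Invariant sets for weakly coupled parabolic and
elliptic systems, \emph{Rend. Mat.} (6) \textbf{8} (1975), 295--310.

\end{thebibliography}

\end{document}
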